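\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cSq}{{\mathcal S_q}}
\newcommand{\cRq}{{\mathcal R_q}}
\newcommand{\K}{\mathbb K}
\newcommand{\aut}{{\rm Aut}}
\newcommand{\out}{{\rm Out}}
\newcommand{\Sym}{{\rm Sym}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{On the automorphism groups of all invariant Galois covers of the Suzuki and Ree curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cX$ be a Suzuki or Ree curve, let $G=\aut(\cX)$, and let $\cY\to\cX$ be a Galois cover, of arbitrary degree and ramification, to which all elements of $G$ lift. We prove that the lifts form the full automorphism group of $\cY$ unless $G$ is a composition factor of the Galois group. Giulietti, Montanucci, Quoos and Zini proved this for the two cyclic covers of Skabelund. If $G$ occurs $c$ times as a composition factor, we show that the group of lifts has index at most $c+1$ in $\aut(\cY)$, and that any further automorphisms come from a wreath product. The bound is attained for every $c$.
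\end{abstract}

\section{Introduction}

Throughout, $p\in\{2,3\}$, $q_0=p^s$ with $s\geq1$, $q=pq_0^2$, and $\K$ is the algebraic closure of $\mathbb F_q$. Curves are projective, irreducible and non-singular over $\K$. The Suzuki curve ($p=2$) and the Ree curve ($p=3$) have affine equations
$$
\cSq:\ y^q+y=x^{q_0}(x^q+x),\qquad
\cRq:\left\{\begin{array}{l}
y^q-y=x^{q_0}(x^q-x)\\
z^q-z=x^{2q_0}(x^q-x)
\end{array}\right..
$$
Their automorphism groups are the simple groups ${}^2B_2(q)$ and ${}^2G_2(q)$. We write $\cX$ for either curve and $G$ for $\aut(\cX)$.

We call a Galois cover $\cY\to\cX$ \emph{invariant} if every element of $G$ lifts to an automorphism of $\cY$; equivalently, if $\cY\to\cX/G$ is Galois. Let $N$ be the Galois group of such a cover. All the lifts together form the \emph{lifted group} $L$, and
$$1\longrightarrow N\longrightarrow L\longrightarrow G\longrightarrow1$$
is exact. The problem is to decide whether $\cY$ has automorphisms outside $L$.

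Skabelund \cite{Sk} showed that the equation $t^m=x^q-x$, with $m=q-pq_0+1$, defines invariant cyclic covers $\tilde{\mathcal S}_q\to\cSq$ and $\tilde{\mathcal R}_q\to\cRq$ by maximal curves. Giulietti, Montanucci, Quoos and Zini \cite[Theorems 1 and 2]{GMQZ} proved that for these two covers $\aut(\cY)=L\cong G\times C_m$. For the curves between $\tilde{\mathcal R}_q$ and $\cRq$, the corresponding result is part of Tafazolian's work on large automorphism groups of curves of zero $p$-rank \cite[Proposition 8.2]{Taf}; in characteristic $2$ such groups had been studied by Giulietti and Korchm\'aros \cite{GK}. All these results concern curves of zero $p$-rank whose group is very large compared with the genus. A general invariant cover has neither property. For instance, Timpanella \cite{Tim} has computed a generator $u$ of the rational field $\K(\cX)^G$ and used it to construct covers of positive $p$-rank on which $G$ acts.

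We solve the problem for all invariant covers. No assumption is made on the degree, the branch locus or the $p$-rank, and the ramification may be wild.

\begin{theorem}\label{ThLifted}
Let $\cY\to\cX$ be an invariant Galois cover with Galois group $N$. If no composition factor of $N$ is isomorphic to $G$, then $\aut(\cY)=L$. In particular, this holds if $N$ is solvable, or if $|G|$ does not divide the degree of the cover.
\end{theorem}

The case of cyclic $N$ already contains the two theorems of \cite{GMQZ}; see Corollary \ref{Cyclic}. The next result needs no hypothesis on $N$. For a permutation group $H$ of degree $d$, we denote by $G\wr H$ the wreath product $G^d\rtimes H$.

\begin{theorem}\label{ThWreath}
Let $\cY\to\cX$ be any invariant Galois cover with Galois group $N$. Let $N_0$ be the largest normal subgroup of $\aut(\cY)$ contained in $N$, and let $H$ be the permutation group induced by $\aut(\cY)$ on the cosets of $L$. Then
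$$\aut(\cY)/N_0\cong G\wr H\qquad\text{and}\qquad[\aut(\cY):L]\leq c+1,$$
where $c$ is the number of composition factors of $N$ isomorphic to $G$.
\end{theorem}

\begin{theorem}\label{ThSharp}
For every $q$ and every $c\geq0$, some invariant Galois cover of $\cX$ attains the bound of Theorem {\rm\ref{ThWreath}}.
\end{theorem}

Invariance cannot be dropped either: without it, even an abelian cover may have automorphisms that do not descend to $\cX$ (Remark \ref{NotInvariant}).

The proofs use the classification of finite simple groups, through known results on maximal subgroups of almost simple groups. Reducing to such groups, and using $\ell$-adic cohomology in place of branch cycles, are ideas from the study of monodromy groups of covers; see Guralnick \cite{Gur}. In characteristic zero, K\"onig, Neftin and Rosenberg \cite{KNR} give criteria for a composition of covers to have a monodromy group close to a full wreath product, and Lemma \ref{Wreath} below is an argument of that kind. Most of our work goes into verifying the hypothesis of that lemma, which corresponds to the property called Galois-properness in \cite{KNR}.

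Sections \ref{Sec:Curves} and \ref{Sec:Groups} collect the results we need on curves and on finite groups. Section \ref{Sec:Lifted} studies the position of $L$ in $\aut(\cY)$, and Section \ref{Sec:NonExistence} excludes four kinds of overgroups of $L$. Theorems \ref{ThLifted} and \ref{ThWreath} are proved in Section \ref{Sec:Aut}. Section \ref{Sec:Examples} contains applications and the proof of Theorem \ref{ThSharp}.

\section{Preliminary results on curves}\label{Sec:Curves}

The genus $g$ of $\cX$ is $q_0(q-1)$ for $\cSq$ and $\frac32q_0(q-1)(q+q_0+1)$ for $\cRq$. For the following properties see \cite{GKT,HKT,Sk,Suz,Ward}.
\begin{itemize}
\item $G$ has order $q^p(q^p+1)(q-1)$ and contains elements of order $p^2$. The group $\out(G)$ is cyclic of odd order $2s+1>1$, and is generated by a field automorphism.
\item The short orbits of $G$ on $\cX$ are the set $\cO$ of the $q^p+1$ places rational over $\mathbb F_q$, and one further orbit whose stabilizers are cyclic of order $m$.
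\item Each place of $\cO$ is fixed by a Sylow $p$-subgroup of $G$, which acts semiregularly on all other places of $\cX$.
\item If $p=2$, a cyclic subgroup of order $m$ fixes exactly four places of $\cX$, and its normalizer permutes them transitively.
\item The least degree $\mu$ of a non-trivial irreducible representation of $G$ in characteristic zero is $q_0(q-1)$ if $p=2$, and $q^2-q+1$ if $p=3$.
\end{itemize}
We shall use the inequalities
\begin{equation}\label{Ineq}
g\geq14,\qquad 2g<q^p,\qquad 2g<\tfrac12\mu(\mu-1),\qquad |G|>140g^2 .
\end{equation}
For $p=2$ they follow from $q\geq8$, $\mu=g$ and $|G|/g^2=2q(q^2+1)/(q-1)$. For $p=3$ they follow from $q\geq27$ and $g<3q_0q^2$.

Now let $\cZ$ be any curve over $\K$ of genus $g(\cZ)\geq2$. The group $\aut(\cZ)$ is finite, and the stabilizer of a place is solvable \cite[Lemma 11.44]{HKT}. We also need four classical results.
\begin{enumerate}[(C1)]
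\item (Castelnuovo; \cite[Theorem 3.11.3]{Sti}) If $E\leq\aut(\cZ)$ meets one of its conjugates trivially, then $g(\cZ)\leq2|E|\,g(\cZ/E)+(|E|-1)^2$.
\item (Stichtenoth \cite{Sti73}) We have $|\aut(\cZ)|\leq16g(\cZ)^4$, unless $\cZ$ is a Hermitian curve of genus $n(n-1)/2$ with $n^3(n^3+1)(n^2-1)$ automorphisms. Hence $|\aut(\cZ)|<75g(\cZ)^4$ in all cases.
\item (Nakajima \cite[Theorem 1]{Nak}) If $p=2$ and $\aut(\cZ)$ has a $2$-subgroup of order greater than $4(g(\cZ)-1)$, then $\cZ$ has zero $2$-rank. Every involution then fixes exactly one place \cite[Lemma 11.129]{HKT}.
\item (See \cite{Mil}.) Fix a prime $\ell\neq p$ and put $V(\cZ)=H^1(\cZ,\overline{\mathbb Q}_\ell)$. This $\aut(\cZ)$-module has dimension $2g(\cZ)$, and $V(\cZ)^E=V(\cZ/E)$ for every $E\leq\aut(\cZ)$. By the Lefschetz formula, the trace of a non-trivial automorphism on $V(\cZ)$ is an integer not exceeding $2$.
\end{enumerate}

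\begin{lemma}\label{GenusThree}
A curve on which $G$ acts faithfully has genus at least $3$.
\end{lemma}

\begin{proof}
The group ${\rm PGL}(2,\K)$ has no element of order $p^2$, and finite automorphism groups of curves of genus $1$ are solvable. Genus $2$ is excluded by (C2), because $|G|>75\cdot2^4$.
\end{proof}

\section{Preliminary results on finite groups}\label{Sec:Groups}

The following facts are standard.
\begin{enumerate}[(G1)]
\item (Scott \cite[p.~328]{Sco}) Let $T_1,\dots,T_k$ be isomorphic non-abelian simple groups, and let $D\leq T_1\times\dots\times T_k$ project onto each $T_i$. Then $D$ is a direct product of full diagonal subgroups of the groups $\prod_{i\in I}T_i$, where $I$ runs through the parts of a partition of $\{1,\dots,k\}$.
\item (\cite[(31.4)]{Asc}) If $S$ is a non-abelian simple subnormal subgroup of a finite group and $R$ is a normal subgroup, then $S\leq R$ or $[S,R]=1$.
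\item (Glauberman; \cite[Lemma 3.24]{Isa}) Let $E\rtimes\Sigma$ act on a finite set, with $E$ transitive and $\Sigma$ cyclic of order prime to $|E|$. Then $\Sigma$ has fixed points, and they form a single orbit under the centralizer of $\Sigma$ in $E$.
\end{enumerate}
Let $H$ be transitive of degree $e\geq1$. The base group $G^e=G_1\times\dots\times G_e$ is the only minimal normal subgroup of $G\wr H$, and its centralizer is trivial. The normalizer of $G_1$ induces only inner automorphisms on $G_1$.

\begin{proposition}\label{Maximal}
Let $A$ be an almost simple group with socle $T$, and let $B$ be a maximal subgroup of $A$ not containing $T$. Assume that $B$ is not almost simple, and that $B$ has a quotient $G\wr H$ with $H$ transitive of degree $e\geq1$. Then one of the following holds.
\begin{enumerate}[i)]
\item $B\cong G\times C_r$ for a prime $r$, and $|A|\geq r|G|^r$.
\item $p=2$, $A={}^2F_4(q)$, and $B$ is a parabolic subgroup $[q^{10}]\rtimes(G\times C_{q-1})$.
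\item $p=2$, $A={}^2F_4(q)$, and $B\cong G\wr C_2$.
\end{enumerate}
\end{proposition}

\begin{proof}
The hypothesis has the following consequence.
\begin{itemize}
\item[$(*)$] $B$ has a chief factor $G^e$, and the stabilizer in $B$ of one of its simple factors induces only inner automorphisms on that factor.
\end{itemize}
Since $q\geq8$, the group $G$ is not isomorphic to an alternating group, a classical group, or a group of any other Lie type. We go through the possibilities for $T$.

\emph{Alternating groups.} As $|A|>1440$, the group $A$ is alternating or symmetric. By the O'Nan--Scott theorem (see \cite{LPS}), $B$ is the intersection of $A$ with a group of one of the forms
$$\Sym(a)\times\Sym(b),\quad\Sym(a)\wr\Sym(b),\quad{\rm AGL}(a,r),\quad S^b.(\out(S)\times\Sym(b)),$$
with $S$ non-abelian simple. Only the last one, with $S\cong G$, has $G$ as a composition factor. In that case $B$ has index at most $2$ in it. So $B$ contains an element of odd order acting on each factor of $S^b$ as a non-trivial field automorphism, contrary to $(*)$.

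\emph{Sporadic groups and the Tits group.} By \cite{Atlas,Wil}, the only candidate having $G$ as a composition factor is $(2^2\times{}^2B_2(8)){:}3$ in the Rudvalis group. By $(*)$, an element of order $3$ would centralize ${}^2B_2(8)$. But the Rudvalis group has no element of order $39$.

\emph{Classical groups.} Set aside ${\rm Sp}(4,2^f)$ when $A$ involves the exceptional graph automorphism, and ${\rm P}\Omega^+(8,q')$ when $A$ involves triality. In all other cases, Aschbacher's theorem says that a maximal subgroup which is not almost simple lies in one of the geometric classes $\mathcal C_1,\dots,\mathcal C_8$. The non-abelian composition factors of these subgroups are classical or alternating \cite[Theorem 1.2.1 and Chapters 3--4]{KL}.

In the triality case, the only entry of \cite[Table 8.50]{BHR} having $G$ as a composition factor is $B\cap T={}^2B_2(8)$ in $T={\rm P}\Omega^+(8,5)$, with $[B:B\cap T]=3$. This $B$ is almost simple, because the centralizers $G_2(5)$ and ${\rm PGU}(3,5)$ of the triality automorphisms have order prime to $13$. In the symplectic case, \cite[Table 8.14]{BHR} leaves only $B\cap T=G$ in $T={\rm Sp}(4,q)$.

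\emph{Exceptional groups.} For $T$ of type ${}^2B_2$ or ${}^3D_4$, \cite[Tables 8.16 and 8.51]{BHR} leave only the subfield subgroup $G$ of ${}^2B_2(q^r)$, with $r$ prime. For the other types, \cite[Theorem 2]{LS} shows that $B$ is one of the following.
\begin{itemize}
\item A parabolic subgroup. A Levi factor of Suzuki or Ree type occurs only for the parabolic subgroup of ${}^2F_4(q)$ in ii).
\item A subgroup of maximal rank. By \cite[Tables 5.1 and 5.2]{LSS}, a composition factor $G$ occurs only for $G\wr C_2$ in ${}^2F_4(q)$; see also \cite{Mal}.
\item A member of an explicit list of local subgroups and of subgroups with non-simple socle. None of these has a Suzuki or Ree composition factor.
\item The centralizer of a field, graph or graph-field automorphism of prime order. A composition factor $G$ occurs only for $B\cap T={}^2G_2(q)$ in $G_2(q)$, or in ${}^2G_2(q^r)$ with $r$ prime.
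\end{itemize}

Let $T={}^2F_4(q)$. Then $\out(T)$ consists of field automorphisms. In both subgroups above they act as field automorphisms of the same order on the factors $G$. So $(*)$ gives $A=T$, and ii) or iii) holds.

In all remaining cases $B\cap T=G$ is the centralizer in $T$ of an outer automorphism $\alpha$ of prime order $r$. Either $T$ is the Suzuki or Ree group over $\mathbb F_{q^r}$, or $r=2$ and $T$ is ${\rm Sp}(4,q)$ or $G_2(q)$. The normalizer of $G$ in $\aut(T)$ is $G\rtimes\Phi$, where $\Phi\cong\out(T)$ is cyclic and $\Phi/\langle\alpha\rangle$ maps isomorphically onto $\out(G)$. By $(*)$ we have $B\leq G\times\langle\alpha\rangle$, and equality holds because $B$ is not almost simple. Finally, $|T|$ is
$$q^{pr}(q^{pr}+1)(q^r-1)\qquad\text{or}\qquad q^{2p}(q^{2p}-1)(q^2-1),$$
respectively. In both cases $|T|\geq|G|^r$, so i) holds.
\end{proof}

\begin{remark}\label{Commuting}
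In Case ii), the subgroup $S\cong G$ of a Levi complement commutes with one of its conjugates in $A$. Indeed, $S$ comes from a subsystem $\Psi$ of type $B_2$ in the root system $F_4$. The roots orthogonal to $\Psi$ form a second subsystem $\Psi'$ of type $B_2$. A root of $\Psi$ and a root of $\Psi'$ add up to a root only if both are short, and then the structure constant is $\pm2$. So the root subgroups for $\Psi$ and for $\Psi'$ commute in characteristic $2$. The Weyl group of ${}^2F_4(q)$ is dihedral of order $16$, and its rotation through a right angle carries $\Psi$ to $\Psi'$.
\end{remark}

\section{The lifted group}\label{Sec:Lifted}

In this section and the next, $\cY\to\cX$ is an invariant Galois cover with Galois group $N$ and lifted group $L$. An automorphism of $\cY$ normalizes $N$ exactly when it induces an automorphism of $\cX=\cY/N$. Hence
\begin{equation}\label{Normalizer}
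L\text{ is the normalizer of }N\text{ in }\aut(\cY).
\end{equation}
Since $G$ is simple, a subnormal subgroup of $L$ either lies in $N$ or maps onto $G$. Since $G$ is non-abelian, two subgroups of $L$ that centralize each other cannot both map onto $G$.

\begin{lemma}\label{Key}
Let $R\leq\aut(\cY)$ be normalized by $L$. If $R\cap L\leq N$, then $R\leq N$.
\end{lemma}

\begin{proof}
After replacing $R$ by $RN$, we may assume that $R\cap L=N$. Then $G\cong LR/R$ acts faithfully on $\cZ=\cY/R$. The natural map $f:\cX\to\cZ$ is separable and $G$-equivariant, of degree $\delta=[R:N]$. Lemma \ref{GenusThree}, the Riemann--Hurwitz formula and \eqref{Ineq} give $\delta<g<q^p$.

Let $P\in\cO$. The Sylow $p$-subgroup of $G$ fixing $P$ acts on the fibre $f^{-1}(f(P))$, and its orbits other than $\{P\}$ have size $q^p>\delta$. So the fibre is $\{P\}$. Thus $f$ is totally ramified at every place of $\cO$, and
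$$q^p>2g-2\geq(q^p+1)(\delta-1).$$
Therefore $\delta=1$.
\end{proof}

Let $A$ be a group with $L\leq A\leq\aut(\cY)$. Put $d=[A:L]$, and let $H_A$ be the transitive group induced by $A$ on $A/L$. Recall that the core of a subgroup of $A$ is the largest normal subgroup of $A$ contained in it.

The group $G=L/N$ acts freely from the right on the coset space $A/N$. Its $d$ orbits correspond to the cosets of $L$, and we take $L/N$ as the first one. The permutations of $A/N$ commuting with this action form the group $G\wr\Sym(d)$. So left multiplication gives a homomorphism
$$\pi_A:A\longrightarrow G\wr H_A,$$
whose image projects onto $H_A$. Its kernel is the core of $N$, and the preimage of the base group is the core of $L$. Moreover,
\begin{equation}\label{Preimages}
L=\{a\in A\mid\pi_A(a)\text{ normalizes }G_1\},\quad N=\{a\in A\mid\pi_A(a)\text{ centralizes }G_1\}.
\end{equation}
If $N_0=\ker\pi_A$, then $\cY/N_0\to\cX$ is again an invariant Galois cover, with Galois group $N/N_0$ and lifted group $L/N_0$. Passing from $(\cY,A)$ to $(\cY/N_0,A/N_0)$ changes neither $H_A$ nor the image of $\pi_A$.

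\begin{lemma}\label{Wreath}
If the core $L_0$ of $L$ in $A$ is not contained in $N$, then $\pi_A$ is surjective.
\end{lemma}

\begin{proof}
We may assume that $\pi_A$ is injective, and regard $L_0$ as a subgroup of $G^d$. It projects onto the first factor, and so onto every factor, because $H_A$ is transitive. By (G1), $L_0\cong G^j$ with $j\leq d$.

Exactly one simple factor $S$ of $L_0$ is not contained in $N$. Hence $S$ is normal in $L$, and $L=S\times N$. The centralizer $R$ of $S$ in $A$ is normalized by $L$ and satisfies $R\cap L=N$. Thus $R=N$ by Lemma \ref{Key}. The normalizer of $S$ in $A$ therefore normalizes $N$, and so it equals $L$ by \eqref{Normalizer}. It follows that $S$ has $d$ conjugates in $A$. They are simple factors of $L_0$, so $j=d$ and the image of $\pi_A$ contains the base group.
\end{proof}

\section{Non-existence of certain overgroups of $L$}\label{Sec:NonExistence}

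\begin{lemma}\label{Diagonal}
Let $M=T_1\times\dots\times T_k\leq\aut(\cY)$ be normalized by $L$, where $k\geq2$ and each $T_i\cong G$. Then $M\cap L$ cannot be a full diagonal subgroup of $M$ mapping onto $L/N$.
\end{lemma}

\begin{proof}
Suppose that it is, and identify $M$ with $G^k$ so that $M\cap L=\{(a,\dots,a)\mid a\in G\}$. This is a normal subgroup of $L$ meeting $N$ trivially. Hence $M\cap N=1$ and $N$ centralizes the diagonal. So $N$ acts on $M$ by permuting the coordinates. Let $N_1$ and $N_2$ be the setwise and the pointwise stabilizer of $\{1,2\}$ in $N$.

Put $V=V(\cY)$. For $I\subseteq\{1,\dots,k\}$, let $V_I$ be the sum of the irreducible $M$-submodules on which $T_i$ acts non-trivially precisely when $i\in I$. Then $V=\bigoplus_IV_I$, and $nV_I=V_{n(I)}$ for $n\in N$. Let $U=(V_{\{1,2\}})^{N_2}$. The map $v\mapsto\sum_{n\in N/N_1}nv$ from $U^{N_1}$ to $V^N=V(\cX)$ is injective, since its terms lie in distinct summands $V_I$. Thus
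\begin{equation}\label{Small}
\dim U^{N_1}\leq2g.
\end{equation}

We claim that $U=0$. Suppose not. If $N_1=N_2$, then $\dim U^{N_1}=\dim U\geq\mu^2$. Otherwise $U$ is a module for $(T_1\times T_2)\rtimes(N_1/N_2)=G\wr C_2$, and an irreducible submodule has one of two forms, with $\rho,\rho'$ non-trivial irreducible representations of $G$.
\begin{itemize}
\item It is induced from $\rho\otimes\rho'$. Then $C_2$ fixes a subspace of dimension $\dim\rho\cdot\dim\rho'$.
\item It is $\rho\otimes\rho$, and $C_2$ acts by $v\otimes w\mapsto\pm w\otimes v$. Then $C_2$ fixes the symmetric or the exterior square of $\rho$.
\end{itemize}
In every case $\dim U^{N_1}\geq\frac12\mu(\mu-1)$, which contradicts \eqref{Ineq} and \eqref{Small}. So $U=0$.

The group $T_1\times T_2$ acts faithfully on $\cZ=\cY/(T_3\cdots T_kN_2)$. The genus $\gamma$ of $\cZ$ is at least $3$ by Lemma \ref{GenusThree}. As $U=0$, we have $V(\cZ)\subseteq V_\emptyset\oplus V_{\{1\}}\oplus V_{\{2\}}$. Hence $(a-1)(b-1)$ annihilates $V(\cZ)$ for all $a\in T_1$ and $b\in T_2$. Let $\chi$ be the character of $V(\cZ)$. For $a,b\neq1$, (C4) gives
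$$\chi(ab)=\chi(a)+\chi(b)-2\gamma\leq4-2\gamma\leq-\tfrac23\gamma .$$
With $h=|G|-1$ we obtain the contradiction
$$0\leq\sum_{\sigma\in T_1\times T_2}\chi(\sigma)\leq2\gamma+4h-\tfrac23\gamma h^2\leq2\gamma\left(1+h-\tfrac13h^2\right)<0.$$
\end{proof}

The next three lemmas correspond to the three cases of Proposition \ref{Maximal}.

\begin{lemma}\label{CaseOne}
If $N$ has prime order $r$ and $\aut(\cY)\neq L$, then $|\aut(\cY)|<r|G|^r$.
\end{lemma}

\begin{proof}
By \eqref{Normalizer}, $N$ is not normal in $\aut(\cY)$, so it meets one of its conjugates trivially. By (C1), $g(\cY)\leq2rg+(r-1)^2$. We now apply (C2) and \eqref{Ineq}. If $r=2$, then $g(\cY)<4.1g$, and
$$|\aut(\cY)|<75(4.1g)^4<2\cdot140^2g^4<2|G|^2.$$
If $r\geq3$, then $g(\cY)\leq r^2g$, and $|\aut(\cY)|<75r^8g^4<140^rg^{2r}<|G|^r$.
\end{proof}

\begin{lemma}\label{CaseTwo}
Let $p=2$. No subgroup $A\cong{}^2F_4(q)$ of $\aut(\cY)$ contains $L$ as a parabolic subgroup $[q^{10}]\rtimes(G\times C_{q-1})$.
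\end{lemma}

\begin{proof}
Suppose that $A$ exists. Then $|N|=q^{10}(q-1)$ and $L=N\rtimes S$, where $S\cong G$ lies in a Levi complement. By Remark \ref{Commuting}, some conjugate $S'$ of $S$ in $A$ centralizes $S$. The numbers $m$, $q+2q_0+1$ and $2(q-1)$ are pairwise coprime.

Let $\Sigma\leq S$ be cyclic of order $m$, and let $\Omega$ be its set of fixed places on $\cY$. Then $\Omega$ lies over the four places of $\cX$ fixed by $\Sigma$. The fibre over each of them is an $N$-orbit preserved by $\Sigma$. By (G3), the number of places of $\Omega$ in such a fibre divides $|N|$. This number is the same for the four fibres, since the normalizer of $\Sigma$ in $S$ permutes them transitively. Hence $|\Omega|$ divides $4|N|$.

Take $\tau\in S'$ of prime order $r$ dividing $q+2q_0+1$. It centralizes $\Sigma$, so it acts on $\Omega$. As $r\nmid|\Omega|$, it fixes a place of $\cY$. Some conjugate of $\tau$ lies in $S$. This conjugate also fixes a place of $\cY$, and so it fixes a place of $\cX$. But the stabilizers in $G$ of the places of $\cX$ have order $1$, $m$ or $q^2(q-1)$, and none of these is divisible by $r$.
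\end{proof}

\begin{lemma}\label{CaseThree}
Let $p=2$. If $N\cong G$ and $L=N\times N'$ for a conjugate $N'$ of $N$, then $\aut(\cY)$ has no subgroup isomorphic to ${}^2F_4(q)$.
\end{lemma}

\begin{proof}
Since $|G|<q^5$ and $2g<q^2$, (C1) gives $g(\cY)<2q^{10}$. A Sylow $2$-subgroup of ${}^2F_4(q)$ has order $q^{12}>4g(\cY)$. If $\aut(\cY)$ contained such a group, then by (C3) an involution of $N'$ would fix exactly one place of $\cY$. This place would be fixed by $N$, which centralizes the involution. That is impossible, since $N$ is not solvable.
\end{proof}

\section{The automorphism group of an invariant cover}\label{Sec:Aut}

\begin{proposition}\label{Surjective}
For every invariant Galois cover $\cY\to\cX$ and every group $A$ with $L\leq A\leq\aut(\cY)$, the homomorphism $\pi_A$ is surjective.
\end{proposition}

\begin{proof}
Choose a counterexample $(\cY,A)$ with $|A|$ as small as possible. Then $\pi_B$ is surjective whenever $L\leq B<A$. Also, the core of $N$ in $A$ is trivial, since otherwise we could factor it out. By Lemma \ref{Wreath}, the core of $L$ lies in $N$, so it is trivial too. In particular $A\neq L$, and hence $N\neq1$ by \eqref{Normalizer}.

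Let $M$ be any minimal normal subgroup of $A$. Then $M\not\leq L$, and Lemma \ref{Key} shows that $M\cap L\not\leq N$. Therefore
\begin{equation}\label{Onto}
M\cap L\text{ maps onto }G.
\end{equation}
So $M$ is non-abelian, and $M=T_1\times\dots\times T_k$ with isomorphic non-abelian simple groups $T_i$.

\medskip
{\bf Step 1: $A=ML$.} Suppose that $B=ML$ is a proper subgroup of $A$. Then $\pi_B(M)$ is a non-trivial normal subgroup of $G\wr H_B$, so it contains the base group. As $\pi_B(M)$ is a direct product of non-abelian simple groups, the base group is a direct factor of it. The base group has trivial centralizer, so it equals $\pi_B(M)$. By \eqref{Preimages} this gives $M\leq L$, a contradiction. Hence $A=ML$, and $L$ permutes $T_1,\dots,T_k$ transitively.

\medskip
{\bf Step 2: $k=1$.} Let $R_i$ be the projection of $M\cap L$ to $T_i$, and put $R=R_1\times\dots\times R_k$. Then $M\cap L\leq R$, and $L$ permutes the groups $R_i$ transitively.

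Suppose that $R=M$. By (G1), $M\cap L$ is a direct product of diagonal subgroups with disjoint supports. By \eqref{Onto}, exactly one of them maps onto $G$; in particular $T_i\cong G$. This diagonal subgroup is normalized by $L$. So its support is all of $\{1,\dots,k\}$, and it equals $M\cap L$. Since $M\not\leq L$, we have $k\geq2$. This contradicts Lemma \ref{Diagonal}.

Thus $R\neq M$. The group $B=RL$ satisfies $B\cap M=R(L\cap M)=R$, so $B\neq A$ and $\pi_B$ is surjective. By \eqref{Onto}, the normal subgroup $\pi_B(R)$ is non-trivial. Hence it contains $G_1$ as a subnormal subgroup. The groups $\pi_B(R_i)$ are normal in $\pi_B(R)$, generate it, and centralize each other. Since $G_1$ is non-abelian, (G2) shows that $G_1\leq\pi_B(R_i)$ for exactly one index $i$. By \eqref{Preimages}, $L$ fixes this index. So $k=1$ by transitivity.

\medskip
{\bf Step 3: $A$ is almost simple.} If $A$ had a second minimal normal subgroup $M'$, then $M\cap L$ and $M'\cap L$ would centralize each other, and both would map onto $G$ by \eqref{Onto}. Hence the simple group $M$ is the only minimal normal subgroup of $A$.

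\medskip
{\bf Step 4: the contradiction.} Let $B$ be a maximal subgroup of $A$ containing $L$, and put $e=[B:L]$. Then $M\not\leq B$ by Step 1, and $\pi_B$ maps $B$ onto $G\wr H_B$.

Suppose that $B$ is almost simple. Its proper quotients are solvable, because outer automorphism groups of finite simple groups are solvable. So $\pi_B$ is an isomorphism, and the socle $G^e$ is simple. Then $e=1$, and \eqref{Preimages} gives $N=1$, which is false.

Therefore Proposition \ref{Maximal} applies to $B$. In Cases i) and ii), $B$ has only one composition factor isomorphic to $G$, so $e=1$ and $L=B$. In Case i) this gives $|N|=r$ and $|A|\geq r|G|^r$, against Lemma \ref{CaseOne}. Case ii) is excluded by Lemma \ref{CaseTwo}. In Case iii), the proper quotients of $B\cong G\wr C_2$ are solvable, so $\pi_B$ is an isomorphism and $e=2$. By \eqref{Preimages}, $L$ is the base group and $N$ is one of its two conjugate factors. This contradicts Lemma \ref{CaseThree}.
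\end{proof}

\noindent{\bf Theorem \ref{ThWreath}.}
{\it For every invariant Galois cover $\cY\to\cX$ we have $\aut(\cY)/N_0\cong G\wr H$ and $[\aut(\cY):L]\leq c+1$.}

\begin{proof}
The isomorphism is Proposition \ref{Surjective} for $A=\aut(\cY)$. Let $d=[\aut(\cY):L]$. By \eqref{Preimages}, $N/N_0$ is the centralizer of $G_1$ in $G\wr H$. It has the normal subgroup $G_2\times\dots\times G_d$, so $c\geq d-1$.
\end{proof}

\noindent{\bf Theorem \ref{ThLifted}.}
{\it If no composition factor of $N$ is isomorphic to $G$, then $\aut(\cY)=L$.}

\begin{proof}
This is the case $c=0$ of Theorem \ref{ThWreath}.
\end{proof}

\section{Some families of covers}\label{Sec:Examples}

\begin{corollary}\label{Cyclic}
Let $\cY\to\cX$ be an invariant cyclic cover of degree $n$, where $p$ may divide $n$. Then $\aut(\cY)$ is a central extension of $G$ by $C_n$. If $q\neq8$ or $n$ is odd, then $\aut(\cY)\cong G\times C_n$.
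\end{corollary}

\begin{proof}
We have $\aut(\cY)=L$ by Theorem \ref{ThLifted}. The extension is central, since $G$ is perfect and $\aut(C_n)$ is abelian. Central extensions of $G$ by $C_n$ correspond to homomorphisms from the Schur multiplier of $G$ to $C_n$. This multiplier is trivial for $q\neq8$ and has order $4$ for $q=8$; see \cite{Atlas}.
\end{proof}

For Skabelund's covers, $n=m$ is odd, and we recover \cite[Theorems 1 and 2]{GMQZ}. Writing $\K(\cX)^G=\K(u)$, we can apply Theorem \ref{ThLifted} to the following curves as well.
\begin{itemize}
\item Let $E/\K(u)$ be a finite Galois extension whose group $N$ has no composition factor $G$. Then $E$ and $\K(\cX)$ are linearly disjoint over $\K(u)$, and their compositum has full automorphism group $G\times N$. This includes all covers $w^n=f(u)$ with $p\nmid n$, and all covers $w^p-w=f(u)$, where $f$ is any rational function.
\item A ray class cover of $\cX$ with $G$-invariant modulus and $G$-invariant non-empty splitting set is invariant and abelian. The same holds for the maximal unramified abelian cover of any given exponent. So every automorphism of these curves descends to $\cX$.
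\item The absolute Galois group of $\K(u)$ is free of infinite rank \cite{Har,Pop}, so every finite extension of $G$ is the lifted group of some invariant cover. Hence every extension of $G$ by a finite group with no composition factor $G$ is the full automorphism group of a Galois cover of $\cX$.
\end{itemize}

\begin{corollary}
If two invariant Galois covers of $\cX$ with solvable Galois groups are isomorphic as curves, then they are isomorphic as covers of $\cX$.
\end{corollary}

\begin{proof}
By Theorem \ref{ThLifted}, each Galois group is the largest solvable normal subgroup of the full automorphism group. So an isomorphism between the two curves induces an automorphism of $\cX$. Compose the isomorphism with a lift of the inverse of this automorphism.
\end{proof}

\begin{proposition}\label{Monodromy}
Let $\phi\in\K(u)$ be such that $\K(u)/\K(\phi)$ is finite and separable, with monodromy group $H$. Then the Galois closure of $\K(\cX)/\K(\phi)$ has Galois group $G\wr H$.
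\end{proposition}

\begin{proof}
Let $\K(\cY)$ be the Galois closure and $A$ its Galois group. As $\K(\cY)/\K(u)$ is Galois, $\cY\to\cX$ is an invariant Galois cover with $L\leq A$. The core of $N$ in $A$ is trivial and $H_A=H$. Now apply Proposition \ref{Surjective}.
\end{proof}

\noindent{\bf Theorem \ref{ThSharp}.}
{\it For every $q$ and every $c\geq0$, some invariant Galois cover of $\cX$ attains the bound of Theorem {\rm\ref{ThWreath}}.}

\begin{proof}
Write $c+1=p^ab$ with $p\nmid b$. Take $\phi=u^b$ if $a=0$, and $\phi=(u^{p^a}-u)^b$ otherwise. Then $\K(u)/\K(\phi)$ is a tower of abelian extensions, so $H$ is solvable of degree $c+1$. Let $\cY$ and $A$ be as in the proof of Proposition \ref{Monodromy}. By \eqref{Preimages}, $N\cong G^c\rtimes H_1$, where $H_1$ is a point stabilizer in $H$. So $N$ has exactly $c$ composition factors isomorphic to $G$. Since $[A:L]=c+1$, Theorem \ref{ThWreath} gives $\aut(\cY)=A$, and the bound is attained.
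\end{proof}

\begin{remark}\label{NotInvariant}
An automorphism of a non-invariant abelian cover need not descend to $\cX$. The extension $\K(\cX)/\K(x)$ is elementary abelian, totally ramified at $x=\infty$ and unramified elsewhere. Let $F/\K(x)$ be defined by the same equations with $1/x$ in place of $x$. It is unramified at $x=\infty$, so it is linearly disjoint from $\K(\cX)$ over $\K(x)$. The compositum is an elementary abelian extension of $\K(\cX)$. The map $x\mapsto1/x$ extends to an automorphism of the compositum which exchanges $\K(\cX)$ and $F$.
\end{remark}

\end{document}
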